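\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\bfseries Canonical Completion of Covariance Kernels on Chordal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A completion of a partially specified covariance kernel is called canonical if its Gaussian process is globally Markov with respect to the set $\Omega$ of specified entries. Such completions have been obtained on serrated and junction-tree domains, and for continuous kernels on band-like domains. We prove that every partial covariance on $\Omega$ has a canonical completion if and only if $\Omega$ is chordal. The index set is arbitrary and no regularity is assumed. For a connected union of squares along the diagonal of the plane, the canonical completion is unique for all kernels exactly when there are countably many maximal squares. On a band, uniqueness can fail even for Brownian motion. On every chordal domain, we give a necessary and sufficient condition for unique completion, and characterise the rows of canonical completions by a maximum principle. Finally, we show that chordality cannot be replaced by the mere existence of a completion.
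\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that the values of a covariance on a set $I$ are prescribed on a subset $\Omega$ of $I\times I$ only. Among the covariances taking these values, call \emph{canonical} those whose Gaussian process is Markov with respect to the graph $\Omega$. For which $\Omega$ is there always a canonical completion? For which $\Omega$ is there never more than one? Can we tell from the prescribed values whether the canonical completion, or indeed the completion, is unique?

For matrices the answers are classical. Dym \& Gohberg \cite{DG} treated banded patterns. Grone et al.\ \cite{GJSW} showed that every partial covariance on a finite graph can be completed if and only if the graph is chordal, and that in the nonsingular case the Markov completion is the unique maximiser of the determinant. The existence of \emph{some} completion carries over to infinite chordal graphs by compactness; see Levene, Lin \& Todorov \cite{LLT} for operator-valued versions. The Markov property is harder to carry over. There is no determinant to maximise, and conditional independence given infinitely many variables is not preserved by limits.

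Waghmare \& Panaretos \cite{WP1}, motivated by covariance estimation from fragments of sample paths, proved that every partial covariance on a \emph{serrated} domain, a finite union of squares along the diagonal, has exactly one canonical completion. They also determined when the completion itself is unique. In \cite{WP2} they extended the theory to junction-tree domains, and obtained the existence of a canonical completion for \emph{continuous} kernels on domains equivalent to a band. For stationary kernels on a band they obtained uniqueness of the canonical extension under additional conditions. To our knowledge these are the most general results available.

We determine the exact scope of the existence theorem: it holds on all chordal domains and on no others, with no assumption on the kernel or the index set (Section~\ref{sec:can}). Uniqueness behaves differently. It extends from finitely many to countably many maximal squares, and fails on every connected union of squares with uncountably many (Section~\ref{sec:uniqcan}). For a given kernel on a chordal domain, we then find necessary and sufficient conditions for the completion to be unique (Section~\ref{sec:uniq}) and for the canonical completion to be unique (Section~\ref{sec:char}). Section~\ref{sec:beyond} deals with domains that need not be chordal. All proofs are in Section~\ref{sec:proofs}. They do not use the existence theorem of \cite{WP2}.

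Our basic operation is the two-square completion formula of \cite{WP1}, applied to a \emph{pair} of completions. Building Markov processes from compact sets closed under concatenation goes back to Kellerer \cite{Ke}; see Ley \cite{Ley} for scalar Gaussian processes. That method needs concatenation to pass to the limit, whereas here it is only separately continuous. We therefore work in a minimal compact set closed under the operation, an idea borrowed from the Ellis--Numakura lemma \cite{El}, and show that it is a single point. The quantitative ingredient is an energy decrement argument of the kind familiar from regularity lemmas.

\section{Background and Notation}

Let $I$ be a nonempty set. A \emph{covariance} on $I$ is a real symmetric positive semidefinite kernel. A \emph{domain} is a symmetric set $\Omega\subset I\times I$ containing the diagonal, and we regard it as a graph on $I$. A set $J$, possibly empty, is a \emph{clique} if $J\times J\subset\Omega$. A set $S$ \emph{separates} $s,t\in I\setminus S$ if they lie in different connected components of $I\setminus S$.

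\begin{definition}[Chordal and Interval Domains]
A domain is chordal if it has no induced cycle of length at least four. It is an interval domain if $I\subset\R$ is an interval and $\Omega=\bigcup_j I_j\times I_j$ for some family of intervals $I_j$ covering $I$. It is serrated if this family can be taken finite.
\end{definition}

Interval domains include all bands $\{|s-t|\le h\}$. They are chordal, because the two neighbours on a cycle of its largest vertex are adjacent.

A \emph{partial covariance} is a function $K_\Omega:\Omega\to\R$ whose restriction $K_J$ to $J\times J$ is a covariance for each clique $J$. A \emph{completion} is a covariance on $I$ extending $K_\Omega$. The set $\sC(K_\Omega)$ of completions carries the topology of pointwise convergence. It is compact, since the diagonal is prescribed.

For a covariance $K$, let $\sH(K)$ be its reproducing kernel Hilbert space, with inner product $\ip{\cdot}{\cdot}_K$ and generators $k_t=K(t,\cdot)$. Let $H^K_A$ be the closed span of $\{k_t:t\in A\}$ and $\Pi^K_A$ the projection onto it. We omit $K$ when it is clear. Two standard facts \cite{PR} will be used throughout.
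\begin{itemize}
\item[(R1)] Restriction to $A$ maps $H_A^K$ isometrically onto $\sH(K|_{A\times A})$, and $\Pi_A^Kf=f$ on $A$.
\item[(R2)] For $\lambda>0$, a function $f$ lies in $\sH(K)$ with norm at most $\lambda$ if and only if $K-\lambda^{-2}f\otimes f$ is a covariance.
\end{itemize}
For a clique $J$ and $f:I\to\R$, we write $\|f\|_J$ for the norm of $f|_J$ in $\sH(K_J)$, with the value $\infty$ if $f|_J\notin\sH(K_J)$. This quantity depends on $K_\Omega$ alone.

\begin{definition}[Canonical Completion \cite{WP1,WP2}]
A completion $K$ is canonical if
\begin{equation}\label{eq:can}
K(s,t)=\ip{\Pi_S^Kk_s}{\Pi_S^Kk_t}_K\qquad\text{whenever $S$ separates $s$ and $t$.}
\end{equation}
\end{definition}

For a centred Gaussian process $X$ with covariance $K$, this says that $X_s$ and $X_t$ are independent given $\{X_v:v\in S\}$.

\begin{definition}[Cut]
A cut is a pair $c=(A_c,B_c)$ of subsets of $I$ such that $\Omega\subset A_c^2\cup B_c^2$ and $J_c=A_c\cap B_c$ is a clique.
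\end{definition}

Thus $A_c\cup B_c=I$, and every clique lies in $A_c$ or in $B_c$. On a band, the example to keep in mind is a window $J_c=[u,u+h]$, with $A_c=\{t\le u+h\}$ and $B_c=\{t\ge u\}$.

\section{The Canonical Completion}\label{sec:can}

Our main result identifies the domains on which a canonical completion always exists.

\begin{theorem}[Canonical Completion from a Chordal Domain]\label{thm:main}
For a domain $\Omega$ on an arbitrary set $I$, the following are equivalent:
\begin{itemize}
\item[(I)] $\Omega$ is chordal.
\item[(II)] Every partial covariance on $\Omega$ has a canonical completion.
\end{itemize}
\end{theorem}

In particular, the existence statement of \cite{WP1} holds for an arbitrary union of squares along the diagonal. The boundary of the domain may be irregular, and the kernel may be unbounded or nonmeasurable. Unlike the serrated construction, our proof is not an algorithm: it uses Zorn's lemma.

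\begin{remark}[On Limits]
The obstacle to a direct compactness proof is easily seen. Let the variables indexed by $S$ form an orthonormal sequence $(e_j)$, and let $K_n$ be the covariance in which $X_s=X_t=e_n$. Each $K_n$ satisfies the identity in \eqref{eq:can} for this $S$. In the pointwise limit, $X_s=X_t$ is a unit vector orthogonal to all the $e_j$, and the identity fails.
\end{remark}

\section{Uniqueness of the Canonical Completion}\label{sec:uniqcan}

A serrated domain has finitely many maximal cliques. The next result shows how far this can be relaxed without losing uniqueness.

\begin{theorem}[Domains of Uniqueness]\label{thm:count}
\leavevmode
\begin{itemize}
\item[(a)] If $\Omega$ is chordal and has at most countably many maximal cliques, then every partial covariance on $\Omega$ has exactly one canonical completion.
\item[(b)] If $\Omega$ is an interval domain that is connected as a graph and has uncountably many maximal cliques, then some continuous partial covariance on $\Omega$ has a continuum of canonical completions.
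\end{itemize}
\end{theorem}

For connected interval domains this is an exact dichotomy. We do not claim one for all chordal domains: on the diagonal of an uncountable set, for instance, the canonical completion is unique. The failure of uniqueness in (b) also occurs for familiar kernels.

\begin{example}[Brownian Motion]\label{ex:bm}
Let $I=[0,1]$, $\Omega=\{|s-t|\le h\}$ with $1/2\le h<1$, and $K_\Omega(s,t)=s\wedge t$. For every $\rho\in[-1,1]$, the symmetric kernel given for $s\le t$ by
\[
K_\rho(s,t)=\begin{cases}s-\rho\,s\log\dfrac{t-h}{s},&0<s<t-h,\\[4pt] s,&\text{otherwise,}\end{cases}
\]
is a canonical completion of $K_\Omega$.
\end{example}

So the Markov property with respect to a band does not identify a covariance from its values on that same band. In the treatment of fragments in \cite{WP1}, a serrated domain is placed between the Markov graph and the observed region. The example shows that this assumption cannot simply be dropped.

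\section{Necessary and Sufficient Conditions for Unique Completion}\label{sec:uniq}

Define the vector space
\[
\sH(K_\Omega)=\Big\{f:I\to\R\ :\ \sup_{J\text{ a clique}}\|f\|_J<\infty\Big\}.
\]

\begin{theorem}[Unique Completion from a Chordal Domain]\label{thm:uniq}
For a partial covariance $K_\Omega$ on a chordal domain, the following are equivalent:
\begin{itemize}
\item[(I)] $K_\Omega$ has exactly one completion.
\item[(II)] If $f,g\in\sH(K_\Omega)$ and $f(s)g(t)=0$ for all $(s,t)\in\Omega$, then $f=0$ or $g=0$.
\end{itemize}
\end{theorem}

For a union of two squares, (II) says that one of the two Schur complements with respect to the overlap vanishes, which is the criterion of \cite{WP1}. On a band, that paper gives only a sufficient condition. A general criterion, by semidefinite duality at each unspecified entry, appears in \cite[Section 3]{WP2}. The point of Theorem~\ref{thm:uniq} is that non-uniqueness on a chordal domain is always witnessed by a perturbation $f\otimes g+g\otimes f$ of rank two.

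\section{Characterisation of Canonical Completions}\label{sec:char}

Call $f:I\to\R$ \emph{dissipative from $s$} if $f(s)=K_\Omega(s,s)$ and
\[
\|f\|_J\le\|f\|_{J_c}\qquad\text{for every cut $c$ with $s\in A_c$ and every clique $J\subset B_c$.}
\]
This is a maximum principle: the local norm of $f$ cannot increase as one moves away from $s$. It involves only the prescribed values $K_\Omega$.

\begin{theorem}[Rows of Canonical Completions]\label{thm:rows}
Let $K_\Omega$ be a partial covariance on a chordal domain and let $s\in I$. A function $f$ equals $K(s,\cdot)$ for some canonical completion $K$ if and only if $f$ is dissipative from $s$. Consequently, the canonical completion is unique if and only if, for each $s$, there is only one function dissipative from $s$.
\end{theorem}

\section{Beyond Chordal Domains}\label{sec:beyond}

A domain is \emph{nearly serrated} \cite{WP1} if serrated domains approximate it from inside and from outside in Hausdorff distance. This leaves freedom on the boundary, so such a domain need not be an interval domain. For continuous kernels the boundary is harmless.

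\begin{corollary}[Nearly Serrated Domains]\label{cor:nearly}
Let $\Omega$ be a nearly serrated domain containing a serrated domain that is connected as a graph. Every continuous partial covariance on $\Omega$ has a canonical completion.
\end{corollary}

On a finite graph, chordal or not, a nonsingular completion guarantees a canonical one \cite{GJSW}. One might therefore hope that completability is all that Theorem~\ref{thm:main} requires. This is false.

\begin{example}[Completable, but not Canonically]\label{ex:no}
Let $I$ be the disjoint union of a point $z$ and blocks $I_n$ of size $4^n$, $n\ge1$. Let $\Omega$ contain all pairs except pairs of distinct points in the same block. Let $K_\Omega$ equal $1$ on the diagonal, $0$ between different blocks, and $2^{-n}$ between $z$ and $I_n$. Then $K_\Omega$ has a completion, but no canonical completion.
\end{example}

\section{Proofs of Formal Statements}\label{sec:proofs}

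After a subsection of common tools, the proofs follow the order of the statements.

\subsection{Cuts and Gluing}

By (R1), a vector $x\in\sH(K_J)$, with $J$ a clique, can be regarded as an element of $H_J^K$ for every completion $K$. We call it a \emph{clique vector}. Each $k_t$ is one, with $J=\{t\}$. For clique vectors $x,y$, the function $K\mapsto\ip{x}{y}_K$ is continuous on $\sC(K_\Omega)$, being a uniform limit of finite linear combinations of entries of $K$. Give the power set $2^I$ the product topology. For a clique vector $x$,
\begin{equation}\label{eq:lsc}
(A,K)\mapsto\|\Pi_A^Kx\|^2\quad\text{is lower semicontinuous on }2^I\times\sC(K_\Omega).
\end{equation}
Indeed, it is the supremum of $2\sum_t\alpha_t\ip{x}{k_t}_K-\sum_{s,t}\alpha_s\alpha_tK(s,t)$ over finitely supported $\alpha$ with support in $A$, and for fixed $\alpha$ this restriction on $A$ is an open condition.

The cuts form a closed, hence compact, subset of $2^I\times2^I$. Write $c\le d$ if $A_c\subset A_d$ and $B_c\supset B_d$. This is a closed partial order. By the finite intersection property, every nonempty compact chain of cuts has a least and a greatest element. The \emph{reversal} of $c$ is $\bar c=(B_c,A_c)$. We abbreviate $H_c=\sH(K_{J_c})$ and $\Pi_c^K=\Pi^K_{J_c}$, and regard the values of $\Pi_c^K$ as clique vectors in $H_c$.

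A completion $K$ is \emph{Markov at $c$} if $K(a,b)=\ip{\Pi_c^Kk_a}{\Pi_c^Kk_b}$ for all $a\in A_c$ and $b\in B_c$. Equivalently, $\Pi^K_{B_c}x=\Pi_c^Kx$ for all $x\in H^K_{A_c}$. A canonical completion is Markov at every cut. In the other direction we have the following.

\begin{lemma}\label{lem:union}
If $K$ is Markov at $c$, $s\in A_c$, $t\in B_c$ and $J_c\subset S$, then $K(s,t)=\ip{\Pi_Sk_s}{\Pi_Sk_t}$.
\end{lemma}
\begin{proof}
The vector $r=k_s-\Pi_{S\cap A_c}k_s$ lies in $H_{A_c}$ and is orthogonal to $H_{J_c}$, hence to $H_{B_c}$. Thus $r\perp H_S$, so that $r=k_s-\Pi_Sk_s$. Also $r\perp k_t$.
\end{proof}

For completions $K,K'$ and a cut $d$, define $K*_dK'$ to be the Gram kernel of the vectors
\[
(k_a,0)\quad(a\in A_d),\qquad\quad(\Pi_d^{K'}k_b,\ k_b-\Pi_d^{K'}k_b)\quad(b\in B_d)
\]
in $\sH(K)\oplus\sH(K')$. The two prescriptions agree on $J_d$. This is the construction of \cite{WP1} for two squares. It uses only $K|_{A_d^2}$ and $K'|_{B_d^2}$. The kernel $L=K*_dK'$ equals $K$ on $A_d^2$ and $K'$ on $B_d^2$, so it is a completion. For clique vectors $x$ and $y$ whose cliques lie in $A_d$ and $B_d$ respectively,
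\begin{equation}\label{eq:glue}
\ip{x}{y}_L=\ip{\Pi_d^Kx}{\Pi_d^{K'}y}=\ip{x}{\Pi_d^{K'}y}_K=\ip{\Pi_d^Kx}{y}_{K'}.
\end{equation}
Hence $L$ is Markov at $d$, we have $K*_dK'=K'*_{\bar d}K$, and $*_d$ is \emph{continuous in each argument separately}.

\begin{lemma}\label{lem:keep}
The completion $L=K*_dK'$ is Markov at $c$ if $c\le d$ and $K$ is Markov at $c$, or if $c\ge d$ and $K'$ is Markov at $c$.
\end{lemma}
\begin{proof}
By reversal it suffices to treat the first case. For $a\in A_c$, let $r=k_a-\Pi_c^Lk_a\in H^L_{A_d}$. Since $L=K$ on $A_d^2$, we have $r\perp k_b$ for $b\in B_c\cap A_d$. This set contains $J_d$ and $L$ is Markov at $d$, so $r\perp k_b$ for $b\in B_d$ as well.
\end{proof}

Let $f:I\to\R$ and $M\subset I$. Let $c$ be a cut such that $J_c\subset M$ and $f_c:=f|_{J_c}$ lies in $H_c$. We say that $K$ \emph{propagates $f$ on $M$ from $c$} if
\[
\ip{f_c}{k_t}_K=f(t)\qquad\text{for all }t\in M\cap B_c.
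\]
This is a closed condition, and it depends only on the restriction of $K$ to $(M\cap B_c)^2$.

\begin{lemma}\label{lem:prop}
Let $c\le d$. If $K$ propagates $f$ on $M$ from $c$, and $K'$ does so from $d$, then $K*_dK'$ does so from $c$.
\end{lemma}
\begin{proof}
For $t\in A_d$ the identity is inherited from $K$. Since $J_d\subset M\cap B_c$, we have $\Pi_d^Kf_c=f_d$. For $t\in M\cap B_d$, \eqref{eq:glue} therefore gives the value $\ip{f_d}{k_t}_{K'}=f(t)$.
\end{proof}

Chordality enters through the next two lemmas.

\begin{lemma}\label{lem:norm}
If $\Omega$ is chordal, then $\sC(K_\Omega)\neq\emptyset$. If moreover $\|f\|_J\le\lambda<\infty$ for all cliques $J$, then $f\in\sH(K)$ and $\|f\|_K\le\lambda$ for some completion $K$.
\end{lemma}
\begin{proof}
By \cite{GJSW}, every partial covariance on a finite chordal graph has a completion. Complete $K_\Omega$ on each finite subset of $I$, extend by zero, and take a pointwise cluster point of the resulting net. This is a completion. For the second claim, $\lambda=0$ forces $f=0$. If $\lambda>0$, then $K_\Omega-\lambda^{-2}f\otimes f$ is a partial covariance on $\Omega$ by (R2). Complete it, add $\lambda^{-2}f\otimes f$, and use (R2) again.
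\end{proof}

\begin{lemma}\label{lem:nested}
A chordal domain has a compact family $\sN$ of cuts, closed under reversal, such that:
\begin{itemize}
\item[(N1)] any $c,d\in\sN$ satisfy one of $c\le d$, $\ d\le c$, $\ \bar c\le d$, $\ d\le\bar c$;
\item[(N2)] if $S$ separates $s$ and $t$, then $s\in A_c$, $t\in B_c$ and $J_c\subset S$ for some $c\in\sN$.
\end{itemize}
\end{lemma}
\begin{proof}
Every finite chordal graph has a linear order in which the earlier neighbours of each vertex are pairwise adjacent \cite{FG}. This condition involves three vertices at a time, so by compactness $I$ has such an order $\prec$. The latest vertex of an induced path cannot be an interior one, so
\begin{equation}\label{eq:path}
\text{every interior vertex of an induced path precedes one of its two ends.}
\end{equation}
For $C\subset I$, let $\partial C$ be the set of vertices outside $C$ with a neighbour in $C$. Let $\mathscr L$ be the family of connected components of final segments of $(I,\prec)$. If $C\in\mathscr L$, then all of $\partial C$ precedes all of $C$. Two nonadjacent vertices of $\partial C$ would be joined by an induced path with interior in $C$, contrary to \eqref{eq:path}. So $c_C=(I\setminus C,\ C\cup\partial C)$ is a cut.

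Final segments are ordered by inclusion. Hence two sets $C,D\in\mathscr L$ are either nested, in which case $c_C$ and $c_D$ are comparable, or disjoint with no edge between them, in which case $\bar c_C\le c_D$. Let $\sN$ be the closure of the set of all $c_C$ and $\bar c_C$. Condition (N1) survives reversal and closure.

For (N2), let $C_0$ be the component of $s$ in $I\setminus S$, and let $D$ be the component of $t$ in $I\setminus\partial C_0$. Put $J=\partial D$, so that $J\subset\partial C_0\subset S$, and let $C\supset C_0$ be the component of $s$ in $I\setminus J$. Then $C$ and $D$ are distinct components of $I\setminus J$, and $\partial C=\partial D=J$. Let $R$ be the final segment of vertices strictly later than all of $J$. Suppose neither $C$ nor $D$ lies in $R$. Then there are $v\in C$, $v'\in D$ and $z\in J$ with $v,v'\prec z$. A shortest path from $v$ to $z$ in $C\cup\{z\}$, followed by a shortest path from $z$ to $v'$ in $D\cup\{z\}$, is induced and violates \eqref{eq:path}. So one of $C,D$ lies in $R\subset I\setminus J$ and is a component of $R$. Take $\bar c_C$ or $c_D$ accordingly.
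\end{proof}

\subsection{The Canonical Completion}

For a family $U$ of cuts, call $\sT\subset\sC(K_\Omega)$ \emph{$U$-stable} if it is nonempty and closed, and $K*_cK'\in\sT$ for all $K,K'\in\sT$ and $c\in U$. By compactness and Zorn's lemma, every $U$-stable set contains a minimal one. The following proposition is the heart of the proof. It secures the Markov property for one vector along a whole chain.

\begin{proposition}\label{prop:chain}
Let $U$ be a compact chain of cuts with least element $o$, let $x\in H_o$, and let $\sT$ be $U$-stable. Then some $K\in\sT$ satisfies $\Pi^K_{B_u}x=\Pi^K_ux$ for all $u\in U$.
\end{proposition}

\begin{proof}
We may assume that $\sT$ is minimal. All cuts in this proof belong to $U$. For a clique vector $y$, put
\[
\delta_u(y)=\sup_{K\in\sT}\|y-\Pi_u^Ky\|_K .
\]
A \emph{state} is a pair $(c,z)$ with $z\in H_c$. For $\epsilon>0$, call $K\in\sT$ \emph{$\epsilon$-tame at $(c,z)$} if there is a finite set $F$ of cuts $w\ge c$ such that
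\begin{itemize}
\item $K$ is Markov at every $w\in F$, and
\item for every $u\ge c$ there is $w\in F$ with $w\le u$ and $\delta_u(\Pi_w^Kz)\le\epsilon$.
\end{itemize}
For a finite set $\Sigma$ of states, let $T(\Sigma,\epsilon)$ be the set of $K\in\sT$ that are $\epsilon$-tame at each of them.

\medskip\noindent\textbf{Step 1: gluing tame completions.}
Let $K,K'\in\sT$ and $L=K*_dK'$. If $c\ge d$ and $K'$ is $\epsilon$-tame at $(c,z)$, then so is $L$, by Lemma~\ref{lem:keep} and because $L=K'$ on $B_d^2$. If $c<d$ and $z\in H_c$, then by \eqref{eq:glue},
\begin{equation}\label{eq:transfer}
\Pi_w^Lz=\Pi_w^Kz\quad(c\le w<d),\qquad\quad\Pi_w^Lz=\Pi_w^{K'}\Pi_d^Kz\quad(w\ge d).
\end{equation}
Suppose in this case that $K$ is $\epsilon$-tame at $(c,z)$ with set $F$, and $K'$ is $\epsilon$-tame at $(d,\Pi_d^Kz)$ with set $F'$. By \eqref{eq:transfer} and Lemma~\ref{lem:keep}, $L$ is then $\epsilon$-tame at $(c,z)$ with set $\{w\in F:w<d\}\cup F'$.

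Let $\Sigma_{<d}$ consist of the states $(c,z)\in\Sigma$ with $c<d$. Let $\Sigma_d^K$ be obtained from $\Sigma$ by replacing each of these with $(d,\Pi_d^Kz)$. We have shown that
\begin{equation}\label{eq:tame}
K\in T(\Sigma_{<d},\epsilon),\quad K'\in T(\Sigma_d^K,\epsilon)\quad\Longrightarrow\quad K*_dK'\in T(\Sigma,\epsilon).
\end{equation}

\medskip\noindent\textbf{Step 2: $T(\Sigma,\epsilon)$ is nonempty.}
First let $\Sigma=\{(c,z_1),\dots,(c,z_n)\}$ involve a single cut. Put $e=\sum_i\|z_i\|^2$. We use induction on $\lfloor e/\epsilon^2\rfloor$, for all $c$ at once. By \eqref{eq:lsc}, the set
\[
Z=\Big\{(u,K)\in U\times\sT:\ u\ge c,\ \ \sum\nolimits_i\|\Pi_u^Kz_i\|^2\le e-\epsilon^2\Big\}
\]
is compact. If $u\ge c$ is not the first coordinate of a point of $Z$, then $\delta_u(z_i)\le\epsilon$ for all $i$ by Pythagoras' theorem. So if $Z$ is empty, as it is when $e<\epsilon^2$, then $K*_cK\in T(\Sigma,\epsilon)$ for any $K\in\sT$, with $F=\{c\}$.

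Otherwise choose $(d,K)\in Z$ with $d$ least. Then $d>c$. Replacing $K$ by $K*_cK$, which changes nothing on $B_c^2$, we may assume that $K$ is Markov at $c$. Since $\sum_i\|\Pi_d^Kz_i\|^2\le e-\epsilon^2$, the induction hypothesis gives $K'\in\sT$ that is $\epsilon$-tame at each $(d,\Pi_d^Kz_i)$, with sets $F_i'$. Then $K*_dK'$ is $\epsilon$-tame at $(c,z_i)$ with set $\{c\}\cup F_i'$. Indeed, it is Markov at these cuts by Lemma~\ref{lem:keep}. For $c\le u<d$ we take $w=c$ and use the minimality of $d$, and for $u\ge d$ we use \eqref{eq:transfer}.

For general $\Sigma$, induct on the number of distinct cuts involved, and let $d$ be the largest. Then $\Sigma_{<d}$ involves fewer cuts and $\Sigma_d^K$ involves only $d$, so \eqref{eq:tame} applies.

\medskip\noindent\textbf{Step 3: $T(\Sigma,\epsilon)$ is dense in $\sT$.}
These sets shrink as $\Sigma$ grows and $\epsilon$ decreases. By Step 2 and compactness,
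\[
\sT^\circ=\bigcap_{\Sigma,\epsilon}\overline{T(\Sigma,\epsilon)}
\]
is nonempty. Let $K,K'\in\sT^\circ$, let $V$ be an open set containing $K*_dK'$, and fix $\Sigma$ and $\epsilon$. By continuity in the first argument, there is $K_1\in T(\Sigma,\epsilon)$ with $K_1*_dK'\in V$. By continuity in the second, there is then $K_2\in T(\Sigma_d^{K_1},\epsilon)$ with $K_1*_dK_2\in V$. By \eqref{eq:tame}, $V$ meets $T(\Sigma,\epsilon)$. So $\sT^\circ$ is $U$-stable, and minimality gives $\sT^\circ=\sT$.

\medskip\noindent\textbf{Step 4: a bound uniform in $u$.}
Let $K$ be $\epsilon$-tame at $(o,x)$ with set $F$, and put $y_w=\Pi_w^Kx$. Then
\[
V(K)=\{K'\in\sT:\ \ip{x}{y_w}_{K'}>\|y_w\|^2-\epsilon\ \text{ for all }w\in F\}
\]
is an open neighbourhood of $K$ in $\sT$. Let $K'\in V(K)$ and $u\in U$. Choose $w\in F$ with $w\le u$ and $\delta_u(y_w)\le\epsilon$, and put $p=\Pi_u^{K'}y_w$. Since $\|p\|\le\|y_w\|$ and $\|y_w-p\|_{K'}\le\epsilon$,
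\[
\|\Pi_u^{K'}x\|^2\ \ge\ 2\ip{x}{p}_{K'}-\|p\|^2\ \ge\ \|y_w\|^2-2\epsilon(1+\|x\|).
\]
As $K$ is Markov at $w$ and $B_u\subset B_w$, we have $\|y_w\|=\|\Pi^K_{B_w}x\|\ge\|\Pi^K_{B_u}x\|$. Therefore
\begin{equation}\label{eq:uniform}
\|\Pi_{B_u}^Kx\|^2\le\|\Pi_u^{K'}x\|^2+2\epsilon(1+\|x\|)\qquad\text{for all }K'\in V(K),\ u\in U.
\end{equation}

\medskip\noindent\textbf{Step 5: passing to the limit.}
Put $V_0=\sT$. By Step 3, we can choose recursively $K_n\in V_{n-1}$ that is $(1/n)$-tame at $(o,x)$, and an open neighbourhood $V_n$ of $K_n$ in $\sT$ with $\overline{V_n}\subset V_{n-1}\cap V(K_n)$. Let $K$ be a cluster point of the sequence $(K_n)$. Then $K\in\overline{V_n}\subset V(K_n)$ for all $n$. For every $u$, \eqref{eq:lsc} and \eqref{eq:uniform} give
\[
\|\Pi_{B_u}^Kx\|^2\le\limsup_{n\to\infty}\|\Pi_{B_u}^{K_n}x\|^2\le\|\Pi_u^Kx\|^2 .
\]
Since $J_u\subset B_u$, the two projections of $x$ coincide.
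\end{proof}

\begin{proposition}\label{prop:select}
Let $\Omega$ be chordal and $\sN$ as in Lemma~\ref{lem:nested}. Every $\sN$-stable set $\sT$ contains a canonical completion.
\end{proposition}

\begin{proof}
We may assume that $\sT$ is minimal. It suffices to show that $\sT$ is a single point $K$. For then $K=K*_cK$ is Markov at every $c\in\sN$, and so is canonical by (N2) and Lemma~\ref{lem:union}.

Fix $s,t\in I$, and put
\[
U'=\{c\in\sN:\ s\notin B_c,\ t\notin A_c\},\qquad o=(\{s\},I),\qquad U=U'\cup\{o\}.
\]
For $c,d\in U'$, the relation $\bar c\le d$ would give $t\in A_d$, and $d\le\bar c$ would give $s\in B_c$. By (N1), $U$ is thus a compact chain with least element $o$. Since $K*_oK'=K'$, the set $\sT$ is $U$-stable. Apply Proposition~\ref{prop:chain} with $x=k_s$ to obtain $K_0\in\sT$, and put
\[
f=K_0(s,\cdot),\qquad M=\{t\}\cup\bigcup_{c\in U}J_c .
\]
Let $\sT'$ be the closed set of $K\in\sT$ that propagate $f$ on $M$ from every $c\in U$. It contains $K_0$, because $f_c=\Pi_c^{K_0}k_s=\Pi_{B_c}^{K_0}k_s$.

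We claim that $\sT'$ is $\sN$-stable. Let $K,K'\in\sT'$, $d\in\sN$ and $L=K*_dK'$. After reversing $d$ and exchanging $K$ and $K'$ if necessary, there are two cases.

\emph{Case 1: $d\in U'$.} Then $L$ propagates $f$ from each $c\le d$ in $U$ by Lemma~\ref{lem:prop}, and from each $c\ge d$ in $U$ because $L=K'$ on $B_c^2$.

\emph{Case 2: $s,t\in A_d$.} For $c\in U'$, both $d\le c$ and $d\le\bar c$ are impossible. So $c\le d$ or $\bar c\le d$, and in either case $J_c\subset A_d$. Hence $M\subset A_d$ and $L=K$ on $M^2$.

In both cases $L\in\sT'$. By minimality $\sT'=\sT$. Propagation from $o$ now shows that $K(s,t)=f(t)$ for all $K\in\sT$. As $s$ and $t$ were arbitrary, $\sT$ is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Omega$ is chordal, then $\sC(K_\Omega)$ is nonempty by Lemma~\ref{lem:norm}. It is therefore $\sN$-stable, and Proposition~\ref{prop:select} applies.

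The converse is the classical example \cite{GJSW}. Given an induced cycle of length at least four, let $K_\Omega$ equal $1$ at its diagonal entries and on all its edges but one, $-1$ on the remaining edge, and $0$ elsewhere on $\Omega$. A clique meets the cycle in at most two vertices, so this is a partial covariance. In a completion, the unit vectors $k_t$ along the cycle would all be equal, and yet two of them would be opposite.
\end{proof}

\subsection{Uniqueness of the Canonical Completion}

\begin{lemma}\label{lem:max}
Let $\Omega$ be chordal and $s,t\in I$. There is a compact chain $U$ of cuts, with least element $(\{s\},I)$ and greatest element $(I,\{t\})$, such that $J_c\cup J_d$ is a clique whenever $c<d$ are consecutive in $U$.
\end{lemma}
\begin{proof}
Take a maximal chain among the cuts with $s\in A_c$ and $t\in B_c$. It has the stated ends, and it is closed because the closure of a chain is a chain. Suppose that $c<d$ are consecutive and that $a\in J_c$, $b\in J_d$ satisfy $(a,b)\notin\Omega$. By (N2) with $S=I\setminus\{a,b\}$, there is a cut $e$ with $a\notin B_e$ and $b\notin A_e$. Then $J_c\subset A_e$ and $J_d\subset B_e$. Put
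\[
A=A_c\cup(A_e\cap A_d),\qquad B=B_d\cup(B_e\cap B_c).
\]
A pair of $\Omega$ outside $A_c^2\cup B_d^2$ lies in $(B_c\cap A_d)^2$ and in $A_e^2\cup B_e^2$. Hence $\Omega\subset A^2\cup B^2$. Also
\[
A\cap B\subset(J_c\cap J_d)\cup(J_c\cap B_e)\cup(J_d\cap A_e)\cup J_e=J_e .
\]
So $(A,B)$ is a cut between $c$ and $d$. As $a\in B_c\setminus B$ and $b\in A_d\setminus A$, it differs from both, contradicting maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(a)]
Existence is Theorem~\ref{thm:main}. Suppose that $K,K'$ are canonical and $K(s,t)\ne K'(s,t)$. Take $U$ from Lemma~\ref{lem:max}. Say that $u,v\in U$ \emph{match} if $K=K'$ on $J_u\times J_v$. Both kernels are Markov at every cut, so
\begin{equation}\label{eq:match}
\text{if $u\le w\le v$ and $w$ matches both $u$ and $v$, then $u$ and $v$ match.}
\end{equation}
Write $c\sim d$ if any two cuts in the closed order interval between $c$ and $d$ match. By \eqref{eq:match}, this is an equivalence relation whose classes are order intervals. Consecutive cuts are equivalent, and the two ends of $U$ are not. Each class $E$ is closed. Indeed, $\overline E$ is again an order interval, and $\bigcup_{u\in\overline E}J_u=\bigcup_{u\in E}J_u$ because each set $\{u:a\in J_u\}$ is open.

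Call an interval $[c,d]$ of $U$ \emph{long} if $c\not\sim d$. We claim that every long interval contains long intervals $Q_0,Q_1$ for which there are vertices $a_0,a_1$ with $(a_0,a_1)\notin\Omega$ and $a_i\in J_u$ for all $u\in Q_i$.

Choose $u<v$ in the given interval that do not match. Let $c_0$ be the greatest element of the class of $u$, and $d_1$ the least element of the class of $v$. Then $u\le c_0<d_1\le v$, and $c_0,d_1$ do not match, by \eqref{eq:match}. So there are $a_0\in J_{c_0}$ and $a_1\in J_{d_1}$ with $(a_0,a_1)\notin\Omega$. The closed set $\{w\ge c_0:a_0\notin J_w\}$ contains $d_1$ and has a least element $w_0>c_0$. The cut $c_0$ has no immediate successor, since that would be equivalent to it. So there is $d_0$ with $c_0<d_0<w_0$, and $Q_0=[c_0,d_0]$ is as required. Symmetrically we obtain $Q_1=[c_1,d_1]$.

Iterating the claim assigns to each infinite binary sequence a decreasing sequence of intervals, and hence a clique formed by the chosen vertices. The union of the cliques of two different sequences is not a clique. Extending each to a maximal clique gives uncountably many maximal cliques, a contradiction.
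\end{proof}

On an interval domain, call a cut \emph{linear} if $A_c$ is a proper initial segment and $B_c$ a proper final segment of $I$, in the order of $\R$.

\begin{lemma}\label{lem:linear}
On an interval domain, a completion that is Markov at all linear cuts is canonical.
\end{lemma}
\begin{proof}
We use repeatedly that $[v,w]$ is a clique whenever $v\le w$ and $(v,w)\in\Omega$. Let $S$ separate $s<t$. Let $C$ be the component of $s$ in $I\setminus S$, and let $G$ be the smallest initial segment of $I$ containing $C$. Then $t\notin G$, since otherwise an edge in $C$ would straddle $t$ and make $t$ adjacent to $C$. The set $\partial G$ is a clique, and $G\cup\partial G$ is an initial segment. Each point of $\partial G$ lies outside $C$ and is adjacent to $C$, so $\partial G\subset S$. Apply Lemma~\ref{lem:union} to the linear cut $(G\cup\partial G,\ I\setminus G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(b)]
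The maximal cliques are intervals, and by connectedness none is a single point. As none contains another, at most two share a given left endpoint, and likewise for right endpoints. So uncountably many are bounded and contain a common point $p$. Let $E\subset\R^2$ be the uncountable set of their endpoint pairs $(l,r)$.

No two points of $E$, or of its closure $\overline E$, satisfy $l<l'$ and $r'<r$. Therefore only countably many horizontal or vertical lines meet $\overline E$ more than once, and each of them contains at most two points of $E$. Deleting these lines from $\overline E$ leaves an uncountable Borel set on which both coordinates are injective. Let $\mu$ be a nonatomic probability measure on this set. The functions
\[
\phi(t)=\mu\{l\le t\},\qquad\psi(t)=\mu\{r\le t\}
\]
are continuous and nondecreasing, with $\phi(p)=1$ and $\psi(p)=0$. They have two further properties.
\begin{itemize}
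\item[(i)] If $s\le t$ and $(s,t)\in\Omega$, then $\psi(t)\le\phi(s)$. Indeed, by maximality the open set $\{s<l,\ r<t\}$ misses $E$, so it is $\mu$-null.
\item[(ii)] Let $c$ be a linear cut. By connectedness $J_c$ is a nonempty interval; let $a\le b$ be its endpoints, which lie in $I$. Then $\phi(a)\le\psi(b)$. Indeed, every clique lies in $A_c$ or $B_c$, so the open set $\{l<a,\ b<r\}$ misses $E$.
\end{itemize}
For $\rho\in[-1,1]$, let $W,W'$ be standard Brownian motions with $\mathbb E[W(u)W'(v)]=\rho\,(u\wedge v)$. Let $K_\rho$ be the continuous covariance of
\[
X_t=\begin{cases}W(1)-W(\phi(t)),&t\le p,\\ W'(\psi(t)),&t\ge p.\end{cases}
\]
Up to symmetry, the only entries that involve $\rho$ are $K_\rho(s,t)=\rho\,(\psi(t)-\phi(s))^+$ for $s\le p\le t$. By (i), all the $K_\rho$ agree on $\Omega$. They are distinct, because $\phi$ tends to $0$ at the left end of $I$ and $\psi$ tends to $1$ at the right end.

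It remains to check the Markov property at a linear cut $c$, with $a,b$ as in (ii). We identify $k_t$ with $X_t$. By continuity, $X_a,X_b\in H_{J_c}$. If $b\le p$, then $\phi(a)=0$ by (ii), so $X$ is constant to the left of $a$ and $H_{A_c}=H_{J_c}$. If $a\ge p$, then similarly $H_{B_c}=H_{J_c}$. In both cases the property is trivial. If $a<p<b$, then $W'(u)\in H_{J_c}$ for all $u\le\psi(b)$. For $s<a$, (ii) thus shows that
\[
Y=X_a+\rho\,[W'(\phi(a))-W'(\phi(s))]\in H_{J_c}.
\]
The difference $X_s-Y$ is the increment of $W-\rho W'$ over $[\phi(s),\phi(a)]$. It is orthogonal to $W'$ and to the increments of $W$ after $\phi(a)$, hence to $H_{B_c}$. So $K_\rho$ is Markov at $c$, and Lemma~\ref{lem:linear} finishes the proof.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:bm}]
Let $W,\widetilde W$ be independent standard Brownian motions. We use the classical transform $\beta_v=W_v-\int_0^vW_r\,r^{-1}dr$, studied by Jeulin \& Yor \cite{JY}. Direct integration gives
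\[
\mathbb E[W_s\beta_v]=0\quad(v\le s),\qquad\mathbb E[W_s\beta_v]=-s\log(v/s)\quad(0<s<v),\qquad\mathbb E[\beta_u\beta_v]=u\wedge v.
\]
Put $\zeta=\rho\beta+\sqrt{1-\rho^2}\,\widetilde W$ and $X_t=W_{t\wedge h}+\zeta_{(t-h)^+}$. Since $1-h\le h$, these formulas show that $X$ has covariance $K_\rho$.

For a linear cut $c$, the interval $J_c$ has endpoints $u$ and $u+h$ for some $u\in[0,1-h]$. So $H_{J_c}$ contains $W_u$ and all $\zeta_v$ with $v\le u$. For $0<s<u$, the identity $d(W_v/v)=v^{-1}d\beta_v$ gives
\[
X_s=\Big[\frac suW_u-\rho s\int_s^u\frac{d\zeta_v}{v}\Big]-s\int_s^u\frac{d(\beta-\rho\zeta)_v}{v}.
\]
The bracket lies in $H_{J_c}$. The last integral is orthogonal to $\zeta$ and to $W_t$ for $t\ge u$, hence to $H_{B_c}$. As $X_0=0$, the kernel $K_\rho$ is Markov at $c$. Apply Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Necessary and Sufficient Conditions for Unique Completion}

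\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Suppose that nonzero $f,g$ violate (II). After rescaling them, Lemma~\ref{lem:norm} and (R2) give a completion $K$ such that $K-(f+g)\otimes(f+g)$ is a covariance. Adding $(f-g)\otimes(f-g)$ shows that $K-2(f\otimes g+g\otimes f)$ is a covariance, and it agrees with $K$ on $\Omega$. Choose $s,t$ with $f(s)g(t)\ne0$. Then $g(s)=0$ because $(s,s)\in\Omega$, so the two completions differ at $(s,t)$.

Conversely, assume (II). Let $K_1,K_2$ be completions, and work in $\sH(K)$ for $K=(K_1+K_2)/2$. By the Cauchy--Schwarz inequality, $\Delta(k_s,k_t)=K_1(s,t)-K_2(s,t)$ defines a bilinear form on $\sH(K)$ of norm at most $2$. It vanishes on $H_J\times H_J$ for every clique $J$.

For every cut $c$, we have $H_{A_c}=H_{J_c}$ or $H_{B_c}=H_{J_c}$. Otherwise take nonzero $p\in H_{A_c}\ominus H_{J_c}$ and $q\in H_{B_c}\ominus H_{J_c}$. The functions $f=p1_{A_c}$ and $g=q1_{B_c}$ are nonzero, and are supported in $A_c\setminus B_c$ and $B_c\setminus A_c$ respectively. On each clique, $f$ equals $p$ or $0$, and $g$ equals $q$ or $0$. So $f,g\in\sH(K_\Omega)$, contrary to (II).

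Fix $s,t\in I$ and $\epsilon>0$, and take $U$ from Lemma~\ref{lem:max}. The sets
\[
P=\{u\in U:\|k_s-\Pi_uk_s\|<\epsilon\},\qquad Q=\{u\in U:\|k_t-\Pi_uk_t\|<\epsilon\}
\]
are open by \eqref{eq:lsc}, and they cover $U$ by the previous paragraph. They contain the least and the greatest element of $U$ respectively. If they have a common element $u$, put $J=J_u$. If not, both are closed, so $d=\min Q$ and $c=\max\{u\in P:u\le d\}$ exist and are consecutive; put $J=J_c\cup J_d$. In either case $J$ is a clique, and both $k_s$ and $k_t$ lie within $\epsilon$ of $H_J$. Hence $|\Delta(k_s,k_t)|\le2\epsilon(\|k_s\|+\|k_t\|)$. Letting $\epsilon\to0$ gives $K_1=K_2$.
\end{proof}

\subsection{Characterisation of Canonical Completions}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Let $K$ be canonical and $f=K(s,\cdot)$. If $s\in A_c$ and $J\subset B_c$ is a clique, then
\[
\|f\|_J=\|\Pi_Jk_s\|\le\|\Pi_{B_c}k_s\|=\|\Pi_ck_s\|=\|f\|_{J_c}.
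\]

Conversely, let $f$ be dissipative from $s$. The cut $o=(\{s\},I)$ shows that $\|f\|_J^2\le K_\Omega(s,s)$ for all cliques $J$. In this proof, propagation means propagation of $f$ on $M=I$. Propagation from $o$ says exactly that $K(s,\cdot)=f$. Put $\sN_s=\{o\}\cup\{c\in\sN:s\notin B_c\}$, and let $\sT$ be the closed set of completions that propagate from every $c\in\sN_s$. By Proposition~\ref{prop:select}, it suffices to show that $\sT$ is $\sN$-stable.

Let $c\in\sN_s$, and let $d\in\sN$ satisfy $s\in A_d$. Then $c\le d$, $\bar c\le d$ or $d\le c$. This is clear for $c=o$, and otherwise follows from (N1), since $d\le\bar c$ would put $s$ in $B_c$. We have the following two rules.
\begin{itemize}
\item[(1)] If $c\le d$ or $\bar c\le d$, $K$ propagates from $c$, and $K'$ propagates from $d$, then $K*_dK'$ propagates from $c$. This is Lemma~\ref{lem:prop} in the first case, and follows from $B_c\subset A_d$ in the second.
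\item[(2)] If $d\le c$ and $K'$ propagates from $c$, then so does $K*_dK'$, because $B_c\subset B_d$.
\end{itemize}
Every $K'\in\sT$ propagates from $d$: either $d\in\sN_s$, or else $s\in J_d$ and $f_d=k_s$. So $\sT$ is closed under $*_d$ when $s\in A_d$, and by reversal for all $d\in\sN$.

It remains to show that $\sT\ne\emptyset$. Fix $c\in\sN_s$. Lemma~\ref{lem:norm}, applied to the chordal domain $\Omega\cap B_c^2$, gives a completion on $B_c$ in whose Hilbert space $f|_{B_c}$ has norm at most $\|f\|_{J_c}$. By (R1), $\|f\|_{J_c}$ is the norm of the projection of $f|_{B_c}$ onto $H_{J_c}$, so $f|_{B_c}$ equals that projection. Gluing at $c$ with any completion on $A_c$ produces $K^c\in\sC(K_\Omega)$ that propagates from $c$.

Now list any finite subset of $\sN_s$ containing $o$ as $o=c_0,c_1,\dots,c_n$, in such a way that $c_j\le c_i$ never holds for $j>i$. Put $L_0=K^o$ and $L_j=L_{j-1}*_{c_j}K^{c_j}$. By (1), (2) and induction, $L_j$ propagates from $c_0,\dots,c_j$. Compactness gives $\sT\neq\emptyset$.
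\end{proof}

\subsection{Beyond Chordal Domains}

\begin{proof}[Proof of Corollary~\ref{cor:nearly}]
The union $\Omega_0$ of all serrated subdomains of $\Omega$ is a connected interval domain, and it is dense in $\Omega$. By Theorem~\ref{thm:main}, $K_\Omega|_{\Omega_0}$ has a canonical completion $K$. Connectedness gives an edge of $\Omega_0$ leaving each of the sets $\{v\le t\}$ and $\{v\ge t\}$, unless that set is all of $I$. Hence $(s,t)\in\Omega_0$ for all $s\in I$ near $t$. Continuity of $K_\Omega$ then gives $\|k_s-k_t\|\to0$ as $s\to t$. So $K$ is continuous, and agrees with $K_\Omega$ on all of $\Omega$. Finally, a set that separates two points in $\Omega$ also separates them in $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:no}]
Let $e_0,e_1,\dots$ be orthonormal. Assigning $e_n$ to every point of $I_n$, and $\sqrt{2/3}\,e_0+\sum_{n\ge1}2^{-n}e_n$ to $z$, gives a completion.

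Suppose that $K$ is canonical. The spaces $H_{I_n}$ are mutually orthogonal. Put
\[
q_n=\|\Pi_{I_n}k_z\|^2>0,\qquad v=1-\sum\nolimits_nq_n\ge0,\qquad z_n=k_z-\sum\nolimits_{m\ne n}\Pi_{I_m}k_z ,
\]
so that $v_n:=\|z_n\|^2=v+q_n$ lies in $(0,1]$. The set $S=I\setminus I_n$ separates any two points of $I_n$, and $\Pi_Sk_a=2^{-n}z_n/v_n$ for $a\in I_n$. By \eqref{eq:can}, all off-diagonal entries of $K$ on $I_n^2$ equal $r_n=4^{-n}/v_n$. It follows that
\[
\Pi_{I_n}k_z=\frac{2^{-n}}{1+(4^n-1)r_n}\sum_{a\in I_n}k_a,
\qquad
q_n=\frac1{1+(4^n-1)r_n}=\frac{v_n}{v_n+1-4^{-n}}\ \ge\ \frac v2 .
\]
Since $\sum_nq_n\le1$, we must have $v=0$. Then $q_n=v_n$, and the last identity forces $q_n=4^{-n}$. This gives $v=2/3$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DG} H. Dym and I. Gohberg. Extensions of band matrices with band inverses. \emph{Linear Algebra Appl.} 36 (1981), 1--24.

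\bibitem{El} R. Ellis. Distal transformation groups. \emph{Pacific J. Math.} 8 (1958), 401--405.

\bibitem{FG} D. R. Fulkerson and O. A. Gross. Incidence matrices and interval graphs. \emph{Pacific J. Math.} 15 (1965), 835--855.

\bibitem{GJSW} R. Grone, C. R. Johnson, E. M. S\'a and H. Wolkowicz. Positive definite completions of partial Hermitian matrices. \emph{Linear Algebra Appl.} 58 (1984), 109--124.

\bibitem{JY} T. Jeulin and M. Yor. Filtration des ponts browniens et \'equations diff\'erentielles stochastiques lin\'eaires. In \emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, Springer, 1990, 227--265.

\bibitem{Ke} H. G. Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math. Ann.} 198 (1972), 99--122.

\bibitem{LLT} R. H. Levene, Y.-F. Lin and I. G. Todorov. Positive extensions of Schur multipliers. arXiv:1511.07049.

\bibitem{Ley} A. Ley. On the Markov transformation of Gaussian processes. arXiv:2412.10001.

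\bibitem{PR} V. I. Paulsen and M. Raghupathi. \emph{An Introduction to the Theory of Reproducing Kernel Hilbert Spaces}. Cambridge University Press, 2016.

\bibitem{WP1} K. G. Waghmare and V. M. Panaretos. The completion of covariance kernels. \emph{Ann. Statist.} 50 (2022), 3281--3306. arXiv:2107.07350.

\bibitem{WP2} K. G. Waghmare and V. M. Panaretos. The positive-definite completion problem. arXiv:2309.10143.

\end{thebibliography}

\end{document}
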